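\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Dense polynomial dilations of finite subsets of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a non-constant polynomial $P\in\Z[x]$, let $k_P(\eps)$ be the least integer such that every set $X\subset\mathbb{R}/\Z$ with at least $k_P(\eps)$ points has an $\eps$-dense dilation of the form $P(n)X$. Results of Berend and Peres and of Alon and Peres give
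$$\eps^{-2}\ll k_P(\eps)\leq \eps^{-2\deg P-o(1)}.$$
We prove that $k_P(\eps)=\eps^{-2+o(1)}$ whenever $P$ is not a constant multiple of a proper power of a polynomial. For the remaining polynomials we prove that $k_P(\eps)\leq\eps^{-3-o(1)}$. Both bounds hold when $n$ is required to be prime. We also show by example that the $o(1)$ in the first result cannot be omitted.

The proof combines a truncated second moment argument with a count of the short arithmetic progressions on which the values of $P$ are badly distributed.
\end{abstract}

\maketitle

\section{Introduction}
A subset $X$ of the circle $\T=\mathbb{R}/\Z$ is \emph{$\eps$-dense} if every point of $\T$ lies within distance $\eps$ of $X$. The sets $nX=\{nx:x\in X\}$ with $n\in\Z$ are the \emph{dilations} of $X$. Glasner \cite{Gl} proved that an infinite set has an $\eps$-dense dilation for every $\eps>0$. It follows from the work of Berend and Peres \cite{BP} and Alon and Peres \cite{AP} that a large finite set will do, and that the multiplier can be chosen among the values of any non-constant $P\in\Z[x]$. We may therefore define
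$$k_P(\eps):=\min\big\{k: \textrm{if }\#X\geq k\textrm{ then }P(n)X\textrm{ is $\eps$-dense for some }n\in\mathbb{N}\big\}.$$
We write $k_P^*(\eps)$ for the same quantity with $n$ restricted to the primes, so that $k_P(\eps)\leq k^*_P(\eps)$.

The basic problem is to find the rate at which $k_P(\eps)$ grows as $\eps\to0$. The Farey fractions show that $k_P(\eps)\gg\eps^{-2}$ for every $P$ (see \cite{BP} and Example \ref{ex:farey}). In the other direction, Alon and Peres \cite{AP} proved that
\begin{equation}\label{eq:AP}
k_P(\eps)\leq\eps^{-2\deg P-o(1)}.
\end{equation}
Polynomials in a prime variable were treated by Nair and Velani \cite{NV}, and extensions to higher dimensional tori can be found in \cite{BF,KL,Sh}. These bounds determine the exponent for linear $P$. To our knowledge it has not been determined for any polynomial of higher degree.

The difficulty can be seen in a single point $x=a/p$ with prime denominator. When $P$ is linear, the orbit $\{P(n)x\}$ is $\eps$-dense as soon as $p$ is a large prime exceeding $\eps^{-1}$. When $\deg P\geq2$ the values of $P$ may omit a positive proportion of the residues modulo $p$, and Weil's bound gives density only when $p$ is somewhat larger than $\eps^{-2}$. There are about $\eps^{-4}$ fractions with denominator between $\eps^{-1}$ and $\eps^{-2}$. To reach the exponent $2$ one must control the values of $P$ in intervals far shorter than the square root of the modulus.

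We call $P$ a \emph{power} if $P=Ag^m$ for some constant $A$, polynomial $g$ and integer $m\geq2$. A polynomial with a simple root is never a power. Our main result determines the exponent for all polynomials other than powers.

\begin{theorem}\label{th:1}
Let $P\in\Z[x]$ be non-constant and not a power. Then for every $\delta>0$,
$$\eps^{-2}\ll k_P(\eps)\leq k_P^*(\eps)\ll_{P,\delta}\eps^{-2-\delta}.$$
\end{theorem}

For powers, and in particular for $P=x^2$, we do not determine the exponent. We can however improve \eqref{eq:AP} to a bound whose exponent is independent of the degree.

\begin{theorem}\label{th:2}
Let $P\in\Z[x]$ be a non-constant power. Then for every $\delta>0$,
$$k_P(\eps)\leq k_P^*(\eps)\ll_{P,\delta}\eps^{-3-\delta}.$$
\end{theorem}

As in \cite{AP}, we choose $n$ at random and estimate a second moment. We do not estimate the second moment of the whole counting function. Instead we take its Hoeffding decomposition \cite{Ho} with respect to the primes, remove from each term a part that is uniformly small, and estimate what is left. This last step uses the shift by $uv$ of Burgess \cite{Bu}, in the two-parameter form of Friedlander and Iwaniec \cite{FI} (see also \cite{KMS}). The complete sums that arise are bounded by Xu's method \cite{Xu} of deducing a stratification from moment estimates. The idea of combining Xu's method with this shift is due to Fouvry, Kowalski, Michel and Sawin \cite{FKMS}.

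Section 2 describes the random choice of $n$ and its basic properties. In Section 3 we deduce Theorems \ref{th:1} and \ref{th:2} from a decomposition result, Proposition \ref{prop:key}, which is proved in Section 4. Section 5 contains three examples. The first gives the lower bound in Theorem \ref{th:1}, the second shows that this theorem fails with $\delta=0$, and the third indicates why powers are harder.

\section{Preliminaries}
We write $e(x)=e^{2\pi ix}$, and $\omega(j)$ for the number of distinct prime factors of $j$. The order of $t\in\T$ is denoted by $\ord t$, with $\ord t=\infty$ for irrational $t$. Each $t\in\Q/\Z$ is uniquely a finite sum $\sum_pt_p$ in which $\ord t_p$ is a power of the prime $p$.

Fix $P\in\Z[x]$ of degree $D\geq1$ with leading coefficient $A$. All implied constants may depend on $P$. Let $m$ be the largest integer for which
$$P=Ag^m+c$$
with $g\in\mathbb{C}[x]$ monic and $c\in\mathbb{C}$. If $m=1$ we take $c=0$.

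\begin{lemma}\label{lem:power}
If $l\geq2$ and $P-s$ is the $l$-th power of a polynomial, then $s=c$ and $l\mid m$.
\end{lemma}
\begin{proof}
We have $m\geq2$ by maximality. Counted with multiplicity, at least $D/2$ zeros of $P'$ are roots of $P-s$, and at least $D/2$ are roots of $P-c$. Since $\deg P'=D-1$, this forces $s=c$. Then $P-c$ is an $\operatorname{lcm}(l,m)$-th power, so $l\mid m$.
\end{proof}

Thus $c$ and $g$ are unique, and so they are defined over $\Q$. The polynomial $P$ is a power exactly when $m\geq2$ and $c=0$. By the Nullstellensatz, the definition of $m$ gives the same value over $\overline{\F}_p$ for all but finitely many $p$.

We fix a sufficiently large $p_0=p_0(P)>2D$, and call a prime \emph{large} if it exceeds $p_0$ and \emph{small} otherwise. For large $p$ we may assume that $A$ is a unit modulo $p$, that $g$ and $c$ are defined modulo $p$, that $c$ is a unit modulo $p$ unless $c=0$, and that Lemma \ref{lem:power} holds over $\overline{\F}_p$.

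We use Weil's bounds in the following form (see \cite[Chapter 11]{IK}). Let $f\in\F_p[x]$. If $0<\deg f<p$, then $|\sum_xe(f(x)/p)|\leq(\deg f-1)\sqrt p$. If $\chi$ is a multiplicative character of order $l>1$, and $f$ has $s$ distinct roots and is not a constant multiple of an $l$-th power, then $|\sum_x\chi(f(x))|\leq(s-1)\sqrt p$.

We now define a random element $n$ of $\prod_p\Z_p^\times$ with independent coordinates. For large $p$ the coordinate is uniformly distributed on $\{n\in\Z_p:p\nmid nP'(n)\}$. For small $p$ we choose an integer $b_p$ prime to $p$ with $P'(b_p)\neq0$, let $p^{e_p}$ exactly divide $P'(b_p)$, and take the uniform distribution on $b_p+p^{e_p+1}\Z_p$. Put $e_p=0$ for large $p$. By Hensel's lemma,
\begin{equation}\label{eq:hensel}
\begin{gathered}
\textrm{conditionally on $n$ modulo $p^s$, where $s>e_p$,}\\
\textrm{$P(n)$ is uniformly distributed on a coset of $p^{s+e_p}\Z_p$.}
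\end{gathered}
\end{equation}
In particular $P(n)$ has a bounded density on each $\Z_p$. For large $p$ this density is
$$w_p(y):=p\cdot\mathbb{P}\big(P(n)\equiv y \bmod p\big)\leq2D.$$

For $t\in\Q/\Z$ let $S(t):=\E\,e(P(n)t)=\prod_pS(t_p)$. For large $p$, Weil's bound and \eqref{eq:hensel} give
\begin{equation}\label{eq:S}
|S(t)|\leq4Dp^{-1/2}\leq p^{-1/3}\ \textrm{ if }\ord t=p,\qquad S(t)=0\ \textrm{ if }p^2\mid\ord t.
\end{equation}

If $U$ is a periodic function on $\Z$ and $t$ is irrational, we define $\E[U(n)e(P(n)t)]:=0$. With this convention, the expectation of any finite sum of terms $U(n)e(P(n)t)$ is the limit of its averages over the primes in a suitable union of reduced residue classes. For rational $t$ this is the prime number theorem in arithmetic progressions. For irrational $t$ it follows from the theorem of Vinogradov and Rhin \cite{Rh} that a non-constant polynomial with irrational leading coefficient is uniformly distributed modulo $1$ along the primes. Consequently, a real valued sum $F(n)$ of this kind satisfies $F(n)\leq\E F+1$ for some prime $n$.

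\begin{lemma}\label{lem:decay}
If $U$ has period $s$ and $|U|\leq1$, then $|\E[U(n)e(P(n)t)]|\ll(s/\ord t)^{1/3}$.
\end{lemma}
\begin{proof}
We may assume that $t$ is rational. Condition on $n$ modulo $s$, and let $j$ be the product of the large primes that divide $\ord t$ but not $s$. The conditional expectation of $e(P(n)t)$ is a product over primes. By \eqref{eq:hensel} it vanishes unless $\ord t\ll sj$, and by \eqref{eq:S} its modulus is at most $j^{-1/3}$.
\end{proof}

The terms of the Hoeffding decomposition will be built from the functions
$$\Delta_n(t):=\prod_{p\ \mathrm{small}}e(P(n)t_p)\prod_{\substack{p\ \mathrm{large}\\ p\mid\ord t}}\big(e(P(n)t_p)-S(t_p)\big),\qquad t\in\Q/\Z.$$

\begin{lemma}\label{lem:orth}
Let $(c_t)$ be finitely supported on the $t\in\Q/\Z$ with $\omega(\ord t)\leq s$. Then
$$\E\Big|\sum_tc_t\Delta_n(t)\Big|^2\ll(2D)^s\sum_t|c_t|^2.$$
\end{lemma}
\begin{proof}
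Group the $t$ according to the set $\mathcal S$ of large primes dividing $\ord t$. Different groups are orthogonal, as one sees by integrating over a coordinate that belongs to only one of the two sets. The sum over a single group is the image of $\sum c_te(P(n)t)$ under the orthogonal projection $\prod_{p\in\mathcal S}(1-\E_p)$, where $\E_p$ denotes integration over the coordinate at $p$. On the product of the $\Z_p$ with $p$ small or $p\in\mathcal S$, the density of $P(n)$ is $O((2D)^s)$. The lemma now follows from Parseval's identity.
\end{proof}

\section{Proof of Theorem \ref{th:1} and Theorem \ref{th:2}}
We prove the two upper bounds together. Let $\lambda=1$ if $P$ is not a power and $\lambda=2$ if it is. Fix $\delta\in(0,1/10)$, and put $I=\lceil4/\delta\rceil$ and $B=15^I$.

The parameter $H$ will be large in terms of $P$ and $\delta$. We write $Y\prec Y'$ to mean that $|Y|\ll_{\delta,\theta}H^{\theta}Y'$ for every $\theta>0$. If $j\leq H^B$ then the number of divisors of $j$ is $\prec1$, and so is $C^{\omega(j)}$ for any constant $C$.

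Fix an even Schwartz function $\Phi\geq0$ with $\int\Phi=1$ whose Fourier transform $\widehat\Phi$ is supported in $[-1,1]$. Let $\mathcal Z$ be the set of $z\in\Q/\Z$ whose order is at most $H^B$ and is a product, possibly empty, of distinct large primes. For $z\in\mathcal Z$ and $1\leq L\leq H$ let
$$G_{z,L}(\theta):=\sum_{\substack{h\neq0\\(h,\ord z)=1}}\widehat\Phi(h/L)\,S(hz)\,e(-h\theta).$$
These functions measure the bias of the distribution of $P(n)z$ at scale $1/L$. The following proposition is the main step in the proof.

\begin{proposition}\label{prop:key}
There exists $\kappa=\kappa(\delta)>0$ with the following property. For each $z\in\mathcal Z$ and $1\leq L\leq H$ one can write $G_{z,L}=G^\flat_{z,L}+G^\sharp_{z,L}$, where both terms are trigonometric polynomials of degree at most $4L$ with mean zero, and:
\begin{enumerate}
\item $\|G^\flat_{z,L}\|_\infty\prec H^{-\kappa}$;
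\item for all complex numbers $b(z)$,
$$\Big\|\sum_{z\in\mathcal Z}b(z)G^\sharp_{z,L}\Big\|_2^2\prec H^{5\delta}L^\lambda\sum_{z\in\mathcal Z}|b(z)|^2.$$
\end{enumerate}
\end{proposition}

Before applying it we must bound the denominators involved. We do this by passing to a subset, using a standard ball growing argument (cf.~\cite{Aw}).

\begin{lemma}\label{lem:cluster}
Let $X\subset\T$ have $k\leq H^4$ points. There exist $Q\in[H,H^B]$, points $x_i\in X$, and sets $X_i\subset\Q/\Z$ of elements of order at most $Q$, such that the sets $x_i+X_i$ are disjoint subsets of $X$,
$$\ord(x_i-x_{i'})>Q^{15}\ \textrm{ for }i\neq i',\qquad\textrm{and}\qquad\sum_i\#X_i\geq kH^{-\delta}/I.$$
\end{lemma}
\begin{proof}
Let $X(x,Q)=\{x'\in X:\ord(x'-x)\leq Q\}$. For each $x\in X$, one of the values $Q=H^{15^l}$ with $0\leq l<I$ satisfies
$$\#X(x,Q^{15})\leq H^\delta\,\#X(x,Q),$$
since otherwise $k>H^{\delta I}\geq H^4$. Fix a value of $Q$ that works for at least $k/I$ points. Among these points choose a maximal family $(x_i)$ whose differences have order greater than $Q^{15}$. The sets $X(x_i,Q^{15})$ then cover at least $k/I$ points, and the sets $X(x_i,Q)$ are disjoint. Take $X_i=X(x_i,Q)-x_i$.
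\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{th:1} and \ref{th:2}]
Let $\eps$ be small, let $H=\eps^{-1-\delta}$, and let $X$ have $\lceil H^{\lambda+1+8\delta}\rceil$ points. As $\delta$ is arbitrary, it suffices to find a prime $n$ for which $P(n)X$ is $\eps$-dense. Apply Lemma \ref{lem:cluster} and put $k=\sum_i\#X_i$, so that
\begin{equation}\label{eq:k}
H^{\lambda+1+6\delta}\leq k\leq H^4.
\end{equation}
Define
$$\Psi(\theta):=\sum_{h\in\Z}\widehat\Phi(h/H)e(h\theta)=H\sum_{l\in\Z}\Phi(H(\theta+l)),\qquad F_n(\gamma):=\sum_i\sum_{x\in X_i}\Psi\big(P(n)(x_i+x)-\gamma\big).$$
Since $\Phi$ decays rapidly, $\Psi(\theta)<1/2$ whenever $\theta$ is at distance at least $\eps$ from $\Z$. It is therefore enough to find a prime $n$ such that $F_n(\gamma)\geq k/2$ for all $\gamma$.

We first decompose $F_n$. For a trigonometric polynomial $G(\theta)=\sum_h\widehat G(h)e(-h\theta)$ and $y\in\Q/\Z$ let
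$$(\mathcal T_{n,y}G)(\theta):=\sum_{(h,\ord y)=1}\widehat G(h)\Delta_n(hy)e(-h\theta).$$
We claim that for $x\in X_i$,
\begin{equation}\label{eq:hoeffding}
\Psi(P(n)x-\theta)=1+\sum_{\substack{d\mid\ord x\\ d\leq H}}\ \sum_{dx=y+z}(\mathcal T_{n,y}G_{z,H/d})(d\theta),
\end{equation}
where the inner sum is over the decompositions with $z\in\mathcal Z$ and $(\ord y,\ord z)=1$.

To see this, write each non-zero frequency of $\Psi$ as $dh$, where $d$ is its greatest common divisor with $\ord x$. Then $h$ runs over the non-zero integers prime to $\ord(dx)$. Factor $e(P(n)hdx)$ over the primes. At each large prime dividing $\ord(dx)$, write the factor as its mean plus the deviation from its mean, and expand the product. By \eqref{eq:S} the mean vanishes unless the prime divides $\ord(dx)$ exactly once. This gives
$$e(P(n)hdx)=\sum_{dx=y+z}S(hz)\Delta_n(hy),$$
which proves \eqref{eq:hoeffding}.

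Insert the decomposition of Proposition \ref{prop:key} into \eqref{eq:hoeffding} and sum over $x\in X_i$. We obtain $\#X_i+F_i^\flat(n,\theta)+F_i^\sharp(n,\theta)$, say. Hence
$$F_n=k+F_n^\flat+F_n^\sharp,\qquad\textrm{where}\quad F_n^\flat(\gamma)=\sum_iF_i^\flat(n,\gamma-P(n)x_i),$$
and $F_n^\sharp$ is defined in the same way.

Expand the product defining $\Delta_n(hy)$, and detect the condition $(h,\ord y)=1$ by M\"obius inversion. This expresses $\mathcal T_{n,y}G$ as a signed sum of at most $4^{\omega(\ord y)}$ averages of translates of $G$. Since \eqref{eq:hoeffding} has $\prec1$ terms, we conclude that for every $n$,
\begin{equation}\label{eq:flat}
\|F_n^\flat\|_\infty\prec kH^{-\kappa}.
\end{equation}

Next we estimate the second moment of a single $F_i^\sharp$. Let $b_d(t)$ be the number of $x\in X_i$ with $d\mid\ord x$ and $dx=t$, so that $b_d(t)\leq d$. Then
$$F_i^\sharp(n,\theta)=\sum_{d\leq H}\ \sum_{0<|h|\leq4H/d}e(-dh\theta)\sum_{y:\,(h,\ord y)=1}c_{d,y}(h)\Delta_n(hy),$$
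where
$$c_{d,y}(h)=\sum_{\substack{z\in\mathcal Z\\(\ord y,\ord z)=1}}b_d(y+z)\,\widehat{G^\sharp_{z,H/d}}(h).$$
Each frequency has $\prec1$ representations as $dh$, and the map $y\mapsto hy$ is injective on the $y$ of order prime to $h$. By Parseval's identity, Lemma \ref{lem:orth} and Proposition \ref{prop:key},
\begin{align*}
\E\int|F_i^\sharp(n,\theta)|^2d\theta&\prec\sum_{d,y,h}|c_{d,y}(h)|^2\prec\sum_{d\leq H}H^{5\delta}\Big(\frac Hd\Big)^\lambda\sum_tb_d(t)^2\\
&\leq H^{\lambda+5\delta}\sum_d\#\{x\in X_i:d\mid\ord x\}\prec H^{\lambda+5\delta}\,\#X_i.
\end{align*}
In the second step we also used that each $t$ has $\prec1$ decompositions $y+z$.

It remains to treat the cross terms. By Proposition \ref{prop:key}(1) the Fourier coefficients of $G^\sharp_{z,L}$ are $\prec1$. Therefore
$$F_n^\sharp(\gamma)=\sum_{0<|h|\leq4H}e(-h\gamma)\sum_i\sum_{x\in X_i}U_{x,h}(n)\,e(hP(n)x_i),$$
where $U_{x,h}\prec1$ has period at most $Q$. For $i\neq i'$ the order of $h(x_i-x_{i'})$ is at least $Q^{15}/(4H)$. By Lemma \ref{lem:decay} and \eqref{eq:k}, the terms with $i\neq i'$ contribute
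$$\prec Hk^2(H/Q^{13})^{1/3}\leq H^{-3}k^2\leq Hk$$
to $\E\|F_n^\sharp\|_2^2$. Thus $\|F_n^\sharp\|_2^2\prec H^{\lambda+5\delta}k$ for some prime $n$. For this prime, the Cauchy--Schwarz inequality and \eqref{eq:k} give
$$\|F_n^\sharp\|_\infty^2\leq8H\|F_n^\sharp\|_2^2\prec H^{-\delta}k^2.$$
Together with \eqref{eq:flat}, this shows that $F_n\geq k/2$ everywhere once $\eps$ is small enough.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}
Throughout this section $r=\lceil3/\delta\rceil$ and $V=\lceil H^\delta\rceil$, and implied constants may depend on $\delta$. We begin with two estimates for complete sums.

Let $\F_q$ be a finite field whose characteristic is a large prime, and let $\mathcal C\subset\overline{\F}_q$ be the set of critical values of $P$. Put $R(x)=Ax^m+c$, so that $P=R\circ g$. For $y\in\F_q$ define
$$K(y):=\#\{x\in\F_q:P(x)=y\}-\#\{x\in\F_q:R(x)=y\}.$$

\begin{lemma}\label{lem:corr}
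Let $\sigma_1,\ldots,\sigma_{2r}$ be invertible affine maps over $\F_q$. Suppose that for some $i$ the set $\sigma_i^{-1}\mathcal C$ has at most one point in $\bigcup_{i'\neq i}\sigma_{i'}^{-1}\mathcal C$. Then
$$\sum_{v\in\F_q}K(\sigma_1v)\cdots K(\sigma_{2r}v)\ll\sqrt q.$$
\end{lemma}
\begin{proof}
Away from $\mathcal C$, the function $K$ is the trace function of the lisse sheaf $\mathcal K=P_*\Ql/R_*\Ql$. Its monodromy group has order dividing $D!$, so $\mathcal K$ is tame, semisimple and pure of weight $0$.

We claim that no geometric constituent of $\mathcal K$ is unramified outside a set of the form $\{s,\infty\}$. The constituents of $P_*\Ql$ with this property add up to the permutation representation attached to the largest subextension of $\overline{\F}_q(x)/\overline{\F}_q(P)$ that is unramified outside $\{s,\infty\}$. By tameness this subextension is generated by $(P-s)^{1/l}$ for some $l\geq1$. By Lemma \ref{lem:power} it lies in $\overline{\F}_q(g)$. So all these constituents lie in $R_*\Ql$, which proves the claim.

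A geometric constituent common to $\sigma_i^*\mathcal K$ and the dual of $\bigotimes_{i'\neq i}\sigma_{i'}^*\mathcal K$ would ramify at no more than one finite point. By the claim there is none, so the tensor product of all $2r$ sheaves has no geometric coinvariants and its $H^2_c$ vanishes. By tameness its $H^1_c$ has bounded dimension. The lemma follows from the trace formula and the Riemann hypothesis for curves.
\end{proof}

For $v\in\F_q^{4r}$ let
$$\Sigma(v):=\sum_{\alpha\in\F_q}\sum_{\beta\in\F_q^\times}\prod_{i=1}^{4r}K(\alpha+\beta v_i).$$
The next lemma says that this sum exhibits square root cancellation outside a set of large codimension. Its proof follows the method of \cite{Xu} and \cite{FKMS}.

\begin{lemma}\label{lem:strat}
There exist $p_1=p_1(P,r)$ and a closed subscheme $Z\subset\mathbb A^{4r}_\Z$ such that for all $p>p_1$ we have $\dim Z_{\F_p}\leq3r$, and $\Sigma(v)\ll p$ for all $v\in\F_p^{4r}\setminus Z(\F_p)$.
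\end{lemma}
\begin{proof}
We first show that only $O(q^{2r})$ tuples $(\sigma_1,\ldots,\sigma_{2r})$ fail the hypothesis of Lemma \ref{lem:corr}. In such a tuple, each index $i$ satisfies two equations of the form $\sigma_i^{-1}(s)=\sigma_{i'}^{-1}(s')$, with $i'\neq i$ and $s,s'\in\mathcal C$, and with two different values of $s$. There are $O(1)$ such systems of equations, and we fix one of them.

Given an ordering of the indices, let $l_i\in\{0,1,2\}$ be the number of the two equations of $i$ in which $i'$ precedes $i$. Once the earlier maps are known there are at most $q^{2-l_i}$ choices for $\sigma_i$. The average of $\sum_il_i$ over all orderings is $2r$. Hence some ordering has $\sum_il_i\geq2r$, and the system has at most $q^{2r}$ solutions.

It follows from Lemma \ref{lem:corr} that
\begin{equation}\label{eq:moment}
\sum_{v\in\F_q^{4r}}\Sigma(v)^{2r}=\sum_{\sigma_1,\ldots,\sigma_{2r}}\Big(\sum_{v\in\F_q}\prod_{i=1}^{2r}K(\sigma_iv)\Big)^{4r}\ll q^{2r}q^{4r}+q^{4r}q^{2r}\ll q^{6r}.
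\end{equation}

Now $\Sigma(v)$ is a signed sum of the numbers of points in the fibres of finitely many affine schemes of finite type over $\mathbb A^{4r}_{\Z[1/N]}$. Here $N$ is a fixed integer, which we take divisible by the small primes and by $\ell$. Deligne's theorem \cite[Th\'eor\`eme 3.3.1]{De} states that the higher direct images with compact support of $\Ql$ under such morphisms are iterated extensions of constructible sheaves that are pointwise pure of integer weight. By the trace formula we can therefore write $\Sigma=\sum_wt_w$, a finite sum in which $t_w$ is the difference of the trace functions of two constructible sheaves that are pure of weight $w$.

After enlarging $N$, partition $\mathbb A^{4r}_{\Z[1/N]}$ into finitely many strata, each smooth of pure relative dimension over $\Z[1/N]$, on which all of these sheaves are lisse. Let $Z$ be the closure of the union of the strata of relative dimension at most $3r$. Let $Y$ be a connected component of the reduction modulo $p\nmid N$ of a stratum of relative dimension $s>3r$. The ranks of our sheaves do not depend on $p$. It therefore suffices to prove that $t_w$ vanishes on $Y$ for every $w\geq3$.

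Suppose not, and take the largest $w$ for which $t_w$ is non-zero at some point of $Y$ over a finite field. Write $t_w$ on $Y$ as an integer combination of the trace functions of distinct irreducible lisse sheaves. By the trace formula and the weight bounds of \cite{De}, for $q=p^f$ we have
$$q^{-s-w}\sum_{v\in Y(\F_q)}|t_w(v)|^2=\sum_{|\zeta|=1}a_\zeta\zeta^f+O_Y(q^{-1/2}).$$
The finite sum on the right comes from the top cohomology. By Schur's lemma, $a_1$ is the sum of the squares of the coefficients in our combination. Thus $a_1\geq1$, and averaging over $f$ shows that the left hand side exceeds $1/2$ for infinitely many $q$.

On $Y$ we have $\Sigma=t_w+O(q^{(w-1)/2})$, and $\#Y(\F_q)\ll q^s$. H\"older's inequality now gives $\sum_v\Sigma(v)^{2r}\gg q^{s+wr}$ for infinitely many $q$. As $s+wr>6r$, this contradicts \eqref{eq:moment}.
\end{proof}

We enlarge $Z$ so that it contains every $v$ in which each coordinate is equal to some other coordinate. These points form a set of dimension at most $2r$, so Lemma \ref{lem:strat} remains true. The next lemma allows us to pass to composite moduli.

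\begin{lemma}\label{lem:count}
Let $j\leq H^3$. For $v\in\Z^{4r}$ let $E(v)$ be the product of the primes $p\mid j$ with $p>p_1$ for which $v$ reduces to a point of $Z(\F_p)$. Then
$$\sum_{v\in\{1,\ldots,V\}^{4r}}E(v)\prec V^{4r}.$$
\end{lemma}
\begin{proof}
Suppose that $p\mid E(v)$. Let $Z_i$ be the subset of $Z(\overline{\F}_p)$ on which the first $i$ coordinates equal $v_1,\ldots,v_i$. The dimensions of the sets $Z_0\supset\cdots\supset Z_{4r}$ decrease from at most $3r$ to $0$. So $\dim Z_i=\dim Z_{i-1}$ for at least $r$ indices $i$. For such an index, $v_i$ is the constant value of the $i$-th coordinate on an irreducible component of $Z_{i-1}$. By B\'ezout's inequality this leaves $O(1)$ possibilities for $v_i$ modulo $p$ once $v_1,\ldots,v_{i-1}$ are known.

We now count the $v$ for which $E(v)$ equals a given divisor $E$ of $j$. There are $\prec1$ ways to assign $r$ such indices to each $p\mid E$. Let $E_i$ be the product of the primes to which $i$ is assigned. Then $\prod_iE_i=E^r$ and $E_i\leq j\leq V^r$. Choosing the coordinates in turn, we find that the number of $v$ is
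$$\prec\prod_i\Big(\frac V{E_i}+1\Big)\ll\prod_i\frac V{E_i^{1/r}}=\frac{V^{4r}}E.$$
Summing over $E$ completes the proof.
\end{proof}

For a large prime $p$ let $K_p(y):=w_p(y)-\#\{x\in\F_p:R(x)=y\}$. This function is real, bounded, and has mean zero on $\F_p$. It satisfies $K_p(y)=K(y)+O(1/p)$ for all but at most $D$ values of $y$. Moreover,
\begin{equation}\label{eq:split}
w_p(y)-1=K_p(y)+\sum_{\substack{\chi^m=\chi_0\\ \chi\neq\chi_0}}\overline\chi(A)\chi(y-c).
\end{equation}

\begin{lemma}\label{lem:short}
Let $j=j_1j_2\leq H^3$ be a product of distinct large primes, let $\chi$ be a primitive character modulo $j_2$, and let
\begin{equation}\label{eq:W}
W(y)=\chi(y-c)\prod_{p\mid j_1}K_p(y).
\end{equation}
Then
\begin{equation}\label{eq:two}
\sum_{\substack{\alpha,\beta\bmod j\\(\beta,j)=1}}\Big|\frac1V\sum_{v=1}^VW(\alpha+\beta v)\Big|^{4r}\prec j_1j_2^{3/2}.
\end{equation}
Also, for any complex numbers $c_v$ with $|c_v|\leq1$,
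\begin{equation}\label{eq:one}
\sum_{t\bmod j_2}\Big|\frac1V\sum_{v=1}^Vc_v\chi(t+v)\Big|^{4r}\prec j_2^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Expand the power in \eqref{eq:two}. For each $v\in\{1,\ldots,V\}^{4r}$ the sum over $\alpha$ and $\beta$ is a product over $p\mid j$, and each factor is trivially $O(p^2)$.

Suppose that $p>p_1$ and $p\nmid E(v)$. If $p\mid j_1$, the factor equals $\Sigma(v)+O(p)$, which is $O(p)$ by Lemma \ref{lem:strat}. If $p\mid j_2$, then some coordinate of $v$ differs from all the others modulo $p$, and Weil's bound in the variable $\alpha$ shows that the factor is $O(p^{3/2})$. The product is therefore $\prec j_1j_2^{3/2}E(v)$, and \eqref{eq:two} follows from Lemma \ref{lem:count}.

In the same way, the complete sums that arise from \eqref{eq:one} are $\prec j_2^{1/2}E(v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $\kappa=\delta/(8r)$ and $\eta=H^{-\kappa}$. We treat the points $z=a/j$ of each order $j$ separately. For each $j$ we find a decomposition satisfying (1), and a number $\Lambda_j$ such that
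$$\Big\|\sum_{\ord z=j}b(z)G^\sharp_{z,L}\Big\|_2^2\prec\Lambda_j\sum_{\ord z=j}|b(z)|^2.$$
By the triangle and Cauchy--Schwarz inequalities, statement (2) will follow once we know that $\sum_j\Lambda_j\prec H^{5\delta}L^\lambda$.

\medskip
\noindent\emph{Case 1: $j>L^2H^{4\delta}$.} By \eqref{eq:S} we have $\|G_{z,L}\|_\infty\prec Lj^{-1/2}\leq H^{-2\delta}$. We take $G^\sharp_{z,L}=0$ and $\Lambda_j=0$.

\medskip
\noindent\emph{Case 2: $j\leq LH^{4\delta}$.} We take $G^\flat_{z,L}=0$. By \eqref{eq:S} we have $\sum_{\ord z=j}\|G_{z,L}\|_2^2\prec L$. So we may take $\Lambda_j=L$, which suffices when $\lambda=2$.

Suppose that $P$ is not a power. For $p\mid j$, the singular values of the matrix $(S(ha/p))_{h,a\in\F_p^\times}$ are the numbers $|\sum_{t\neq0}\chi(t)S(t/p)|$. For the trivial character this is $|w_p(0)-1|$. For any other character it is $\sqrt p\,|\E\,\overline\chi(P(n))|$, which is $O(1)$ by Weil's bound. By the Chinese remainder theorem, the matrix $(S(ha/j))$ indexed by the units modulo $j$ has norm $\prec1$. We may therefore take $\Lambda_j=1+L/j$, and the sum of these numbers is $\prec LH^{4\delta}$.

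\medskip
\noindent\emph{Case 3: $LH^{4\delta}<j\leq L^2H^{4\delta}$.} Let $T=j/L$, and let $\bar a$ denote the inverse of $a$ modulo $j$. The function $W_j=\prod_{p\mid j}(w_p-1)$ satisfies
$$\frac1j\sum_{y\bmod j}W_j(y)e(hay/j)=S(ha/j)\mathbf 1_{(h,j)=1}.$$
Hence Poisson summation gives
$$G_{a/j,L}(\theta)=\frac1T\sum_{s\in\Z}W_j(\bar as)\,\Phi\Big(\frac{s-j\theta}T\Big).$$
By \eqref{eq:split}, $W_j$ is a linear combination, with coefficients of modulus one, of $\prec1$ functions $W$ of the form \eqref{eq:W}. It is enough to decompose the function $G_a(\theta)$ obtained by replacing $W_j$ with one such $W$. Note that $W$ has mean zero, $\|W\|_\infty\prec1$ and $\frac1T\sum_s\Phi(s/T)=1$. So $G_a$ has degree at most $L$ and mean zero, and for $t\in\Z$,
$$G_a(t/j)=\frac1T\sum_{s\in\Z}\Phi(s/T)\,W(\bar a(t+s))\prec1.$$
Let
$$\I:=\big\{(a,t)\in(\Z/j\Z)^\times\times\Z/j\Z:\ |G_a(t/j)|>4\eta\big\}.$$
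We also regard $\I$ as a matrix of zeros and ones. We will bound first its cardinality and then its operator norm $\|\I\|$.

Let $U=TH^{-2\delta}$, and let $\mathcal U$ be the set of positive integers $u\leq U$ prime to $j$. Since $U\geq H^{2\delta}$, inclusion and exclusion gives $U\prec\#\mathcal U$. For $u\in\mathcal U$ and $1\leq v\leq V$, replacing $W(\bar a(t+s))$ by $W(\bar a(t+s+uv))$ changes $G_a(t/j)$ by $\prec UV/T\ll H^{-\delta}$. Thus for large $H$ the value $G_a(t/j)$ lies within $\eta$ of
\begin{equation}\label{eq:shift}
\frac1{T\,\#\mathcal U}\sum_{s\in\Z}\sum_{u\in\mathcal U}\Phi(s/T)\,M(\bar a(t+s),\bar au),\qquad M(\alpha,\beta):=\frac1V\sum_{v=1}^VW(\alpha+\beta v).
\end{equation}
Replacing $M$ by $M'=M\mathbf 1_{|M|>\eta}$ changes \eqref{eq:shift} by at most $\eta$. If we write $M'(\alpha,\beta)=\sum_{\xi\bmod j}\mu(\xi,\beta)e(-\xi\alpha/j)$, then the resulting expression is
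$$\sum_{|h|\leq L}\widehat\Phi(h/L)\,e(-ht/j)\,\frac1{\#\mathcal U}\sum_{u\in\mathcal U}\mu(ha,\bar au).$$
Since $M(\cdot,\beta)$ has mean zero, we have $|\mu(0,\beta)|\leq\eta$. So for $(a,t)\in\I$ the sum of the terms with $h\neq0$ has modulus at least $\eta$. By Parseval's identity in $t$ and the Cauchy--Schwarz inequality,
$$\eta^2\,\#\I\leq\frac j{\#\mathcal U}\sum_a\sum_{0<|h|\leq L}\sum_{u\in\mathcal U}|\mu(ha,\bar au)|^2.$$
The pair $(ha,\bar au)$ determines $hu$ modulo $j$. As $0<|hu|\leq LU<j/2$, it determines the integer $hu$, and so it arises from $\prec1$ triples $(a,h,u)$. Using Parseval's identity again and then \eqref{eq:two}, we obtain
\begin{equation}\label{eq:card}
\#\I\prec\frac1{\eta^2U}\sum_{\substack{\alpha,\beta\bmod j\\(\beta,j)=1}}|M'(\alpha,\beta)|^2\prec\frac{j_1j_2^{3/2}}{\eta^{4r}U}.
\end{equation}

We claim that
\begin{equation}\label{eq:norm}
\|\I\|^2\prec H^{3\delta}L\,j^{(\lambda-1)/2}.
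\end{equation}
Since $\|\I\|^2\leq\#\I$, this follows from \eqref{eq:card} if $\lambda=2$ or $j_2=1$. Otherwise $m\geq2$ and $P$ is not a power, so $c$ is a unit modulo $j_2$.

In this case we divide $\I$ into blocks according to the residues of $a$ and $t$ modulo $j_1$. We have
$$\chi(\bar a(t+s)-c)=\chi(\bar a)\chi(t-ca+s).$$
So within a block, $|G_a(t/j)|$ depends only on $t-ca$ modulo $j_2$. Let $\rho$ be the number of values of $t-ca$ for which it exceeds $4\eta$. Each row of the block contains exactly $\rho$ ones. Because $c$ is a unit, each column contains at most $\rho$ ones. The block therefore has norm at most $\rho$.

Split the sum defining $G_a(t/j)$ into intervals of length $V$, and apply \eqref{eq:one} and Minkowski's inequality. This shows that $\rho\prec\eta^{-4r}j_2^{1/2}$. The sum of $\rho$ over all blocks is $\#\I/\varphi(j_2)$. By \eqref{eq:card},
$$\|\I\|^2\leq\sum_{\textrm{blocks}}\rho^2\prec\frac{j_2^{1/2}}{\eta^{4r}}\cdot\frac{j_1j_2^{1/2}}{\eta^{4r}U}=H^{3\delta}L,$$
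which proves \eqref{eq:norm}.

We can now define the decomposition. Let $\mathcal F_N(\theta)=\sum_{|h|<N}(1-|h|/N)e(h\theta)$ be the Fej\'er kernel, and let $\mathcal V=2\mathcal F_{2\lceil L\rceil}-\mathcal F_{\lceil L\rceil}$. This kernel has degree less than $4L<j/2$. Its Fourier coefficients lie in $[0,1]$ and equal $1$ for $|h|\leq L$. Hence
$$G_a(\theta)=\frac1j\sum_{t\bmod j}G_a(t/j)\mathcal V(\theta-t/j)\qquad\textrm{and}\qquad\frac1j\sum_{t\bmod j}|\mathcal V(\theta-t/j)|\leq3.$$
Let $G_a^\sharp$ be the part of the first sum with $(a,t)\in\I$, and let $G_a^\flat$ be the rest. Then $\|G_a^\flat\|_\infty\leq12\eta$, and
$$\Big\|\sum_ab(a/j)G_a^\sharp\Big\|_2^2\leq\frac1j\sum_{t\bmod j}\Big|\sum_{a:\,(a,t)\in\I}b(a/j)G_a(t/j)\Big|^2\prec\frac{\|\I\|^2}j\sum_a|b(a/j)|^2.$$
Finally we subtract from each part its mean. The two means add up to zero, so this preserves the sum. It at most doubles the bound on $G_a^\flat$, and it does not increase the $L^2$ norm above.

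By \eqref{eq:norm} we may take $\Lambda_j=H^{3\delta}L/j$ when $\lambda=1$, and $\Lambda_j=H^{3\delta}L/\sqrt j$ when $\lambda=2$. In both cases the sum over $j\leq L^2H^{4\delta}$ is $\prec H^{5\delta}L^\lambda$, as required.
\end{proof}

\section{Examples}
Our first example is well known (see \cite{BP}). It completes the proof of Theorem \ref{th:1}.

\begin{example}\label{ex:farey}
Let $X$ consist of the fractions with denominator at most $1/(3\eps)$. Then $\#X\gg\eps^{-2}$. Every dilation of $X$ is contained in $X$, and so misses the arc $(0,3\eps)$. Hence $k_P(\eps)\gg\eps^{-2}$ for every $P$.
\end{example}

The exponent in this example is optimal by Theorem \ref{th:1}, but the order of magnitude need not be.

\begin{example}
Let $P$ be quadratic, for instance $P=x^2+1$. We show that $\eps^2k_P(\eps)\to\infty$.

Fix an integer $N\geq2$, and let $X$ be the set of reduced fractions $a/q$ with $q\leq N/\eps$ for which $P(n)a/q$ never lies in $(0,3\eps)$. If such a fraction is not in $X$, then for some $1\leq t\leq3N$ the residue $t\bar a$ is a value of $P$ modulo $q$. Modulo a large prime $p$ the polynomial $P$ takes $(p+1)/2$ values. So if $q$ has $s$ prime factors exceeding $\max\{3N,p_0\}$, then the proportion of numerators $a$ with $a/q\notin X$ is at most $3N(2/3)^s$.

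This is less than $1/2$ for a set of $q$ of density one. Thus $\#X\gg N^2\eps^{-2}$ for all sufficiently small $\eps$, with an absolute implied constant. As $N$ is arbitrary, Theorem \ref{th:1} is false with $\delta=0$.
\end{example}

Our last example shows what an improvement of Theorem \ref{th:2} would involve.

\begin{example}
Let $P=x^2$, and let $J$ be an arc of length $3\eps$ that does not contain $0$. Let $\mathcal P$ be a finite set of odd primes $p\geq Q$, for each of which the Legendre symbol modulo $p$ is constant on $\{t:t/p\in J\}$. For each $p\in\mathcal P$ take the $(p-1)/2$ fractions $a/p$ whose numerator has the opposite symbol, and let $X$ be the set of all these fractions. Then $n^2X$ misses $J$ for every $n$, so that
$$\#\mathcal P\leq\frac{2k_P(\eps)}{Q-1}.$$
The exponent $2$ for the squares would therefore give $\#\mathcal P\leq\eps^{-2-o(1)}/Q$, uniformly in the position of $J$. We do not know how to prove this bound for runs of consecutive quadratic residues and non-residues.
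\end{example}

\end{document}
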